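\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
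\newcommand{\ZZ}{\mathcal Z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\mx}{\mathrm{max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\car}{\curvearrowright}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\vrt}{\mathbin{\bar\rtimes}}
\newcommand{\vot}{\mathbin{\bar\otimes}}

\begin{document}
\title[Nuclearity of deformed C*-algebras]{Nuclearity of deformed C*-algebras beyond amenable actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buss and Echterhoff proved that deforming a coaction by a $2$-cocycle preserves nuclearity if the dual action is amenable, and asked whether amenability is needed. We remove this hypothesis for all connected reductive Lie groups. For a general connected Lie group we remove it whenever the cocycle is trivial on an explicit nilpotent normal subgroup. If this subgroup is abelian, the condition is also necessary. In particular, the question has a negative answer already for $\R^2\rtimes\SL_2(\R)$. We also show that nuclearity of a crossed product by a Lie group does not depend on the completion.
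\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rieffel showed in \cite{Rie} that nuclearity survives his deformation of a $C^*$-algebra along an action of $\R^d$. Kasprzak \cite{Kas} proved the same for abelian groups, and Yamashita \cite{Yam} for coactions of discrete groups whose Fell bundles have the approximation property. For a general locally compact group $G$, a coaction $(A,\delta)$ can be deformed by a Borel $2$-cocycle, or equivalently by a \emph{twist}, that is, a central extension $\sigma=(\T\into G_\sigma\onto G)$. The reduced version of this deformation is due to Bhowmick, Neshveyev and Sangha \cite{BNS}. Buss and Echterhoff \cite{BE} constructed a deformed algebra $A^\sigma_\mu$ for every duality crossed-product functor $\rtimes_\mu$. They proved that $A^\sigma_\mu$ is nuclear exactly when $A$ is, \emph{provided that the dual action on $A\rtimes_\delta\widehat G$ is amenable} \cite[Theorem~1.1]{BE}.

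For discrete groups this proviso costs nothing, since nuclearity of a crossed product forces the action to be amenable \cite{AD87}. See \cite{MP} for the role of inner amenability in such implications. For connected groups it is a real restriction: $C_r^*(G)$ is always nuclear \cite{Con76}, whereas the corresponding dual action is amenable only if $G$ is. In the remark that closes \cite[Section~5]{BE}, Buss and Echterhoff ask whether the proviso can be dropped. We show that the answer depends on the group and the twist.

Let $G$ be a Lie group with identity component $G^0$. Let $\fr$ be the solvable radical of its Lie algebra $\fg$, and let $\fs$ be the sum of the noncompact simple ideals of a Levi subalgebra. We write
\[
N(G):=\text{the closed subgroup generated by }\exp[\fs,\fr].
\]
This is a connected nilpotent normal subgroup, independent of the choice of $\fs$. It is trivial if $\fg$ is reductive.

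\begin{theorem}[Nuclearity]\label{thm:main}
Let $G$ be a Lie group with $G/G^0$ amenable, and let $\sigma$ be a twist whose restriction to $N(G)$ is trivial. Then for every coaction $(A,\delta)$ of $G$ and every duality crossed-product functor $\rtimes_\mu$,
\[
A^\sigma_\mu\text{ is nuclear}\iff A\text{ is nuclear}.
\]
In particular, this holds for all twists of all connected reductive Lie groups.
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $G$ be a Lie group with $N(G)$ abelian, and let $\sigma$ be a twist whose restriction to $N(G)$ is nontrivial. Then there is a coaction $(A,\delta)$ of $G$, both maximal and normal, such that $A$ is nuclear, no $A^\sigma_\mu$ is nuclear, and $A^\sigma_\mx$ is not exact.
\end{theorem}

Theorem~\ref{thm:sharp} answers the question of Buss and Echterhoff in the negative. Together the two theorems determine exactly which twists preserve nuclearity for every connected Lie group with abelian nilradical, for instance for a semidirect product of a vector group with a semisimple group.

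Amenability of the dual action also implies that $A_\mx=A_r$. This equality fails in general, but its consequence for nuclearity remains true.

\begin{theorem}[Change of completion]\label{thm:compl}
Let $G$ be a Lie group with any number of components, or a locally compact group with $G/G^0$ amenable. For every action $G\car B$, if $B\rtimes_rG$ is nuclear, then so is $B\rtimes_\mx G$. Hence the maximalization of a coaction of $G$ on a nuclear $C^*$-algebra is nuclear.
\end{theorem}

No separability assumptions are needed. What we leave open is stated in Remark~\ref{rem:open}.

To prove Theorem~\ref{thm:main} we show that factor representations are injective, by induction over real algebraic groups. As in Zimmer's work \cite{Zim}, the Lie algebras of stabilizers give an equivariant map to a Grassmannian. This reduces the problem to semisimple groups which act on the centre of a von Neumann algebra either with discrete stabilizers or trivially. In the first case injectivity of the crossed product makes the action amenable, much as for strictly outer actions in \cite{Vae05}. In the second case we show that it makes the action inner. Since outer actions of locally compact groups need not be strictly outer \cite{MV}, this takes a separate argument. Ours uses a rescaling which resembles the operator calculus of the orbit method \cite{NV}.

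The examples for Theorem~\ref{thm:sharp} come from amenable affine actions of the free group $\FF$, among them the proper actions of Margulis \cite{Mar}. Their closest precursor is due to Vaes \cite{Vae24}, who used Heisenberg cocycles on groups such as $\R^2\rtimes\SL_2(\mathbb Z)$ to destroy factoriality of the group von Neumann algebra. Heisenberg cocycles play the same part in one of our two cases. For Vaes's groups, however, the untwisted $C^*$-algebra is already non-nuclear.

Section~\ref{sec:prelim} translates the problem into one about crossed products. The two von Neumann algebraic ingredients are proved in Section~\ref{sec:vN}. Section~\ref{sec:nuc} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:compl}, and Section~\ref{sec:ex} that of Theorem~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Twists and deformation}
Let $\sigma$ be a twist for $G$, with inverse $\bar\sigma$. We write $H_\sigma\subseteq G_\sigma$ for the preimage of a closed subgroup $H$. A \emph{$\sigma$-representation} is a unitary representation $u$ of $G_\sigma$ with $u_z=z$ for $z\in\T$, and a \emph{$\sigma$-character} is a one-dimensional one. Thus $\sigma|_H$ is trivial if and only if $H$ has a $\sigma$-character. If a closed normal subgroup $H$ has a $G$-invariant $\sigma$-character $\chi$, then $\sigma$ is inflated from the twist $G_\sigma/\ker\chi$ of $G/H$.

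Let $\K_\sigma$ be the algebra of compact operators on the space of the regular $\bar\sigma$-representation, with the adjoint action of $G$. If $G$ acts on $B$, then $(B\otimes\K_\sigma)\rtimes_\mx G$ is Morita equivalent to the twisted crossed product. The representations of the latter are the covariant pairs $(\pi,u)$ in which $u$ is a $\sigma$-representation. For $B=\C$ it is the twisted group algebra $C^*(G,\sigma)$.

Let $(A,\delta)$ be a (nondegenerate) coaction and $B=A\rtimes_\delta\widehat G$ with the dual action. The algebra $A^\sigma_\mu$ is obtained from $B$ and $\sigma$ by Landstad duality for $\rtimes_\mu$. We omit $\sigma$ if it is trivial. All we need from \cite[Sections~2.2 and~5]{BE} are the surjections and Morita equivalences
\begin{equation}\label{eq:BE}
\begin{gathered}
A_\mx\onto A\onto A_r,\qquad A^\sigma_\mx\onto A^\sigma_\mu\onto A^\sigma_r,\\
A^\sigma_\nu\sim_M(B\otimes\K_\sigma)\rtimes_\nu G\quad\text{for }\nu\in\{\mx,r\}.
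\end{gathered}
\end{equation}

\begin{definition}
A twist $\sigma$ \emph{preserves nuclearity} if $(B\otimes\K_\sigma)\rtimes_\mx G$ is nuclear for every action $G\car B$ such that $B\rtimes_rG$ is nuclear.
\end{definition}

\begin{lemma}\label{lem:transl}
If $\sigma$ and $\bar\sigma$ preserve nuclearity, then $A^\sigma_\mu$ is nuclear if and only if $A$ is.
\end{lemma}
\begin{proof}
Nuclearity passes to quotients, and $\K_\sigma\otimes\K_{\bar\sigma}$ is equivariantly Morita equivalent to $\C$. So by \eqref{eq:BE}, nuclearity passes from each algebra to the next in the list $A$, $A_r$, $A^\sigma_\mx$, $A^\sigma_\mu$, $A^\sigma_r$, $A_\mx$, $A$.
\end{proof}

\subsection{Injective representations}
We call a representation \emph{injective} if it generates an injective von Neumann algebra, or equivalently if its commutant is injective. A $C^*$-algebra is nuclear if and only if all its representations are injective. If it is separable, it suffices to test factor representations on separable Hilbert spaces. Every unitary representation of a connected Lie group is injective. For these facts see \cite{Con76,Bla}. We also use Green's imprimitivity theorem for full and reduced crossed products, and the fact that representations of $B\rtimes_rH$ induce to representations of $B\rtimes_rG$; see \cite{Ech}.

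\begin{lemma}\label{lem:normal}
Let $G$ act on $B$, and let $H$ be a closed normal subgroup.
\begin{enumerate}
\item Let $\rho$ be a covariant representation of $(B,H)$. If $\Ind_H^G\rho$ is injective, so is $\rho$. In particular, nuclearity passes from $B\rtimes_rG$ to $B\rtimes_rH$, and injectivity passes from a von Neumann crossed product $M\vrt G$ to $M\vrt H$.
\item If $G/H$ is amenable and $B\rtimes_\mx H$ is nuclear, so is $B\rtimes_\mx G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $P$ be the commutant of $\Ind_H^G\rho$. By imprimitivity, the commutant of $\rho$ is isomorphic to $P_0=P\cap C_0(G/H)'$. For $0\le\xi\in C_c(G/H)$ with $\|\xi\|_2=1$, put $\xi_y(x)=\xi(x^{-1}y)$ and
\[
\Psi_\xi(T)=\int_{G/H}\xi_yT\xi_y\,dy.
\]
This unital completely positive map sends $P$ into $P$ and fixes $P_0$. For $f\in C_c(G/H)$, the Cauchy--Schwarz inequality gives
\[
\|[f,\Psi_\xi(T)]\|\le2\|T\|\sup\{|f(x)-f(y)|:x^{-1}y\in\supp\xi\}.
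\]
As $\supp\xi$ shrinks to the identity, any point-weak$^*$ cluster point of the $\Psi_\xi$ is therefore a conditional expectation of $P$ onto $P_0$.

(2) The commutant of a covariant representation of $(B,G)$ is the fixed-point algebra for the action of $G/H$ on the commutant of its restriction to $(B,H)$. An invariant mean gives a conditional expectation onto it.
\end{proof}

\section{Actions with injective crossed products}\label{sec:vN}

In this section $S$ is a connected semisimple Lie group with finite centre and without compact factors, and $\fs$ is its Lie algebra. We fix an action $\alpha:S\car M$ on a von Neumann algebra with separable predual, and we \emph{assume that $M\vrt S$ is injective}. Write $Z(M)=L^\infty(\mathcal X)$ for a compact metrizable $S$-space $\mathcal X$ with a quasi-invariant measure.

We realize $M\vrt S$ inside $M\vot\B(L^2(S))$. It is generated by the left translations $\lambda_g$ and the functions $\pi(m):s\mapsto\alpha_{s^{-1}}(m)$. Fix a conditional expectation
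\[
E:M\vot\B(L^2(S))\to M\vrt S.
\]
It commutes with $\Ad\lambda_g$ and maps $Z(M)\vot L^\infty(S)$ into $Q:=\pi(M)'\cap(M\vrt S)$.

\subsection{Discrete stabilizers}

\begin{proposition}\label{prop:discrete}
Suppose that almost every point of $\mathcal X$ has discrete stabilizer. If $M\subseteq\B(\HH)$ and $\alpha$ is implemented by a $\sigma$-representation $u$ on $\HH$, then $(M\cup u(S_\sigma))''$ is injective.
\end{proposition}
\begin{proof}
For $\phi$ in the Fourier algebra $A(S)$, let $m_\phi$ be the normal $M$-bimodule map on $M\vrt S$ with $m_\phi(\lambda_g)=\phi(g)\lambda_g$. It preserves $Q$. For a compact identity neighbourhood $C$, let $p_C\in Z(M)$ be the indicator function of $\{x:S_x\cap C=\{e\}\}$. These projections increase to $1$ as $C$ shrinks.

Let $y\in Q$ and $\supp\phi\subseteq C\setminus\{e\}$. The set defining $p_C$ is covered by open sets $O$ with $(\supp\phi)O\cap O=\emptyset$. For these, $m_\phi(y)1_O=1_Om_\phi(y)1_O=0$. Thus $m_\phi(y)p_C=0$. Since $\{e\}$ is a set of spectral synthesis \cite{Eym}, the same holds if $\phi(e)=0$ and $\phi$ is supported in the interior of $C$.

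Now let $\phi$ run through positive definite functions with $\phi(e)=1$ and supports shrinking to $e$. Then $m_\phi(y)p_C$ is eventually constant, so $\Phi(y)=\lim m_\phi(y)$ exists strongly and is independent of all choices. It follows that $\Phi$ commutes with $\Ad\lambda_g$. Moreover $m_\psi(\Phi(y))=\psi(e)\Phi(y)$ for $\psi\in A(S)$. So $\Phi(y)$ is fixed by the dual coaction and lies in $\pi(M)\cap Q=\pi(Z(M))$.

Thus $\Phi\circ E$ is an equivariant conditional expectation of $Z(M)\vot L^\infty(S)$ onto $\pi(Z(M))$. This says that the action on $Z(M)=Z(M')$ is amenable. An action is amenable as soon as its restriction to the centre is \cite[Corollaire~3.6]{AD82}. So there is a conditional expectation $M'\vot L^\infty(S)\to M'$ which is equivariant for the diagonal action. Applied to the invariant functions $g\mapsto\Ad u_g(y)$, $y\in M'$, it yields a conditional expectation of $M'$ onto $(M\cup u(S_\sigma))'$. Finally, $M$ is injective by Lemma~\ref{lem:normal}, hence so is $M'$.
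\end{proof}

\subsection{Actions which fix the centre}

\begin{proposition}\label{prop:inner}
Suppose that $S$ acts trivially on $Z(M)$. Then $\alpha$ is implemented by a unique continuous homomorphism $w:\widetilde S\to U(M)$ of the universal cover.
\end{proposition}

We shall extract from $E$ almost central elements of $M$ whose commutators approximate the derivations of the action. We need some notation and two lemmas.

Let $X_1,\dots,X_d$ be a basis of $\fs$, with coordinates $x_1,\dots,x_d$. Let $\partial_Y$, $Y\in\fs_\C$, be the derivations of $\alpha$, and put $\partial_i=\partial_{X_i}$. Let $\F$ be the quotient of $S$ by a minimal parabolic subgroup. The group $S$ acts on $\V=C_c^\infty(\fs\times\F)$ by $(gv)(X,y)=v(\Ad_g^{-1}X,g^{-1}y)$. Let $\V_0$ be the span of the derivatives $Yv$, where $Y\in\fs$ and $v\in\V$. Fix $f\in C_c^\infty(\fs)\subseteq\V$ with $f(0)=1$. For a simple ideal $\fa$ of $\fs_\C$, let $\fa^*$ be the space of linear forms that vanish on the other simple ideals.

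\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item For every simple ideal $\fa$ of $\fs_\C$, the function $f$ lies in $\V_0+\operatorname{span}\fa^*\V$.
\item There are $v_1,\dots,v_d\in\V_0$ with $x_iv_j-\delta_{ij}f\in\V_0$ for all $i,j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A maximal compact subgroup $K$ is transitive on $\F$. The $K$-invariant probability measure is not invariant under any simple factor of $S$. As it is real, there are $Y\in\fa$ and $\psi\in C^\infty(\F)$ such that $Y\psi$ has integral $1$. Averaging $Y\psi$ over $K$ gives a finite sum $1=\sum Y_j\psi_j$ with $Y_j\in\fa$ and $\psi_j\in C^\infty(\F)$. Hence
\[
f=\sum Y_j(f\psi_j)-\sum(Y_jf)\psi_j.
\]
Now $(Y_jf)(X)=-df_X([Y_j,X])$, and the coordinates of $X\mapsto[Y_j,X]$ lie in $\fa^*$.

(2) Define $T:\V\to(\V/\V_0)\otimes\fs_\C$ by $Tv=\sum[x_iv]\otimes X_i$. The Leibniz rule gives $T(Yv)=(1\otimes\ad Y)Tv$. By Burnside's theorem, the nonempty products of operators $\ad Y$ span $\bigoplus_\fa\operatorname{End}(\fa)$. Applying rank one operators to $Tv$, we see that $T(\V_0)$ contains $[xv]\otimes X$ for all $x\in\fa^*$, $X\in\fa$ and $v\in\V$. By (1) it contains $[f]\otimes X_j$ for all $j$.
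\end{proof}

Fix a sufficiently large integer $l\ge2$, depending only on $S$. For $\Lambda\ge1$, call $m\in M$ \emph{$\Lambda$-bounded} if $g\mapsto\alpha_g(m)$ is smooth in norm and
\[
\|\partial_{i_1}\cdots\partial_{i_j}m\|\le\Lambda^j\qquad(0\le j\le l).
\]
Families $(z_\eps)$ in $M$ will be defined for small $\eps>0$ and regarded as germs at $0$.

\begin{lemma}\label{lem:calc}
There is a linear map $v\mapsto a(v)=(a_\eps(v))$ from $\V$ to families of smooth elements of $M$ with the following properties.
\begin{enumerate}
\item We have $a(f)=1$ and $\|a_\eps(v)\|\le C\|v\|_{C^l}$, where $C$ depends only on a compact set containing $\supp v$.
\item We have $\alpha_g(a(v))=a(gv)$ and $\partial_Ya(v)=a(Yv)$.
\item For fixed $v$, uniformly for $1\le\Lambda\le1/\eps$ and $\Lambda$-bounded $m$,
\begin{equation}\label{eq:comm}
[m,a_\eps(v)]=\eps\sum_ia_\eps(x_iv)\,\partial_im+O(\eps^2\Lambda^2).
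\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
View $C(\F)$ as a subalgebra of $L^\infty(S)$. For $\xi,\eta\in L^2(S)$ put $\omega_{\xi,\eta}(T)=\int\xi\cdot T\eta$, and for $\psi\in C(\F)$ let
\[
\kappa(\xi\otimes\eta\otimes\psi)=(\mathrm{id}\otimes\omega_{\xi,\eta})\big(E(1\otimes\psi)\big)\in M.
\]
Its norm is at most $\|\xi\|_2\|\eta\|_2\|\psi\|_\infty$. By the kernel theorem, $\kappa$ defines an $M$-valued distribution in $(s,t,y)\in S\times S\times\F$. We extend it to test functions with values in the projective tensor product $M\widehat\otimes M$ by $\kappa(F\cdot m\otimes m')=m\kappa(F)m'$. An $M$-valued test function is regarded as taking values in $1\otimes M$.

The map $E$ is unital and commutes with $\Ad\lambda_g$. Its range is fixed by $\alpha_g\otimes\Ad\rho_g$, where $\rho$ is the right regular representation, and $E(1\otimes\psi)$ lies in $Q$. For scalar $F$ and smooth $m$, these four facts say that
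\begin{align*}
\kappa(F)&=\textstyle\int F(s,s)\,ds\quad\text{if $F$ does not depend on $y$},\\
\kappa(F)&=\kappa\big(F(gs,gt,gy)\big),\\
\alpha_g(\kappa(F))&=\kappa\big(F(sg,tg,y)\big),\\
\kappa\big(F\cdot\alpha_{s^{-1}}(m)\otimes1\big)&=\kappa\big(F\cdot1\otimes\alpha_{t^{-1}}(m)\big).
\end{align*}
By the second identity there is a distribution $k$ on $S\times\F$ with
\[
\kappa\big(\chi(s)h(s^{-1}t,s^{-1}y)\big)=k(h)\int\chi\qquad(\chi\in C_c^\infty(S)).
\]
We extend it to vector-valued functions in the same way. The first identity gives $k(h)=h(e)$ if $h$ does not depend on $y$. The last two give
\begin{equation}\label{eq:k}
\alpha_g(k(h))=k\big(h(g^{-1}tg,g^{-1}y)\big),\qquad m\,k(h)=k\big(h\cdot\alpha_{t^{-1}}(m)\big),
\end{equation}
where for the second formula we let $\chi$ tend to the point mass at $e$.

For a test function $v$ on $\fs\times\F$, possibly $M$-valued, define $v_\eps$ near $\{e\}\times\F$ by $v_\eps(\exp(-\eps X),y)=v(X,y)$, and extend it by zero. Put $a_\eps(v)=k(v_\eps)$. Then $a(f)=1$, and (2) follows from \eqref{eq:k}.

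To prove the bound in (1), also for $M$-valued $v$, compute $k(v_\eps)$ using a function $\chi$ of integral $1$ obtained by rescaling a fixed bump function to size $\eps$. In the coordinates $s=\exp\eps X$, $t=\exp\eps Y$, the function $\eps^d\chi(s)v_\eps(s^{-1}t,s^{-1}y)$ has support in a fixed compact set and $C^l$-norm $O(\|v\|_{C^l})$. Expand it into elementary tensors by Fourier series in local charts. For large $l$, the sum of the uniform norms of the terms is $O(\|v\|_{C^l})$. The two $L^2(S)$-norms each contribute a further factor $O(\eps^{d/2})$. This cancels $\eps^{-d}$ and proves the bound.

Finally, let $m$ be $\Lambda$-bounded. The function $X\mapsto\alpha_{\exp\eps X}(m)-m-\eps\partial_Xm$ vanishes to second order at $0$. On compact sets its derivatives of order $j$, for $2\le j\le l$, are $O(\eps^j\Lambda^j)$. Its $C^l$-norm there is thus $O(\eps^2\Lambda^2)$. So \eqref{eq:comm} follows from \eqref{eq:k} and the bound just proved.
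\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inner}]
Let $\ZZ$ be the unital $*$-algebra of families generated by the $a(v)$. It consists of bounded families and is stable under $\alpha_g$ and $\partial_i$. In particular, for $z\in\ZZ$ a fixed multiple of $z_\eps$ is $1$-bounded. Write $\partial\ZZ=\sum_i\partial_i\ZZ$. This space is self-adjoint and contains $a(\V_0)$. By \eqref{eq:comm}, for $z,z'\in\ZZ$ and smooth $m$,
\begin{equation}\label{eq:central}
\|[m,z_\eps]\|=O(\eps),\qquad\|[z'_s,z_\eps]\|=O(\eps)\quad\text{uniformly for small }s.
\end{equation}

\emph{Step 1: a nonvanishing determinant.} Fix an ultrafilter converging to $\eps=0$. The separated completion of $\ZZ$ for the seminorm $\lim\|z_\eps\|$ is a separable commutative $C^*$-algebra $C(\Omega)$ with a continuous action of $S$. By \eqref{eq:central}, the weak$^*$ limit of $z_\eps$ lies in $Z(M)$, where $S$ acts trivially. Composing this limit with a state of $Z(M)$ gives an invariant probability measure $\nu$ on $\Omega$.

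For $\omega\in\Omega$ consider the subspace
\[
L_\omega=\Big\{\sum_ia(x_iv)(\omega)X_i:v\in\V\Big\}\subseteq\fs_\C.
\]
The map $\omega\mapsto L_\omega$ is Borel, and $L_{g\omega}=\Ad_gL_\omega$. By Furstenberg's form of the Borel density theorem \cite{Fur}, an $S$-invariant probability measure on the projective space of a finite-dimensional representation is carried by fixed points. Applied to exterior powers, this shows that $L_\omega$ is an ideal for almost every $\omega$.

For a simple ideal $\fa$, the set $\Omega_\fa$ of all $\omega$ such that $\fa^*$ annihilates $L_\omega$ is closed and invariant. By Lemma~\ref{lem:alg}(1), the function $1=a(f)$ agrees on $\Omega_\fa$ with a sum of derivatives. These have integral zero for the invariant measure $\nu|_{\Omega_\fa}$, so $\nu(\Omega_\fa)=0$. Thus $L_\omega=\fs_\C$ for almost every $\omega$. Consequently there are $v'_1,\dots,v'_d\in\V$ such that
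\[
\Delta':=\det\big(a(x_iv'_j)\big)\in\ZZ\quad\text{satisfies}\quad\limsup_{s\to0}\|\Delta'_s\|>0.
\]
Here the factors in a determinant are multiplied in any fixed order.

\emph{Step 2: there is $0\ne b\in M$ such that}
\begin{equation}\label{eq:b}
\|bz_\eps\|=O(\eps^{1/5})\quad\text{for every }z\in\partial\ZZ.
\end{equation}
Let $\Delta=\det(a(x_iv_j))$, with $v_j$ from Lemma~\ref{lem:alg}(2). For $z\in\ZZ$, apply \eqref{eq:comm} at scale $s$ to $m=z_\eps$. By \eqref{eq:central} we get
\[
\sum_ia_s(x_iv)\,\partial_iz_\eps=O(s+\eps/s)\qquad(v\in\V).
\]
The elements $a_s(x_iv)$ commute with each other up to $O(s)$. Hence Cramer's rule gives
\begin{equation}\label{eq:cramer}
\|\Delta_sz_\eps\|+\|\Delta'_sz_\eps\|=O(s+\eps/s)\quad\text{for }z\in\partial\ZZ.
\end{equation}
By the choice of the $v_j$, the family $\Delta-1$ is a sum of products of elements of $\partial\ZZ$. Therefore $\Delta'_s\Delta_{s^2}=\Delta'_s+O(s)$, and Step~1 implies $\limsup\|\Delta_s\|\ge1$. For the same reason there is $C\ge1$ such that, for small $s$,
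\[
\|\Delta_s\|\le C,\qquad\|\Delta_s\Delta_{s^2}-\Delta_s\|\le Cs.
\]
Choose a small $s_0<1/(4C)$ with $\|\Delta_{s_0}\|>1/2$. Put $s_{n+1}=s_n^2$ and $b_n=\Delta_{s_0}\cdots\Delta_{s_n}$. Then $\|b_{n+1}-b_n\|\le C^{n+1}s_n$. So $b_n$ converges to some $b$, and $\|b-b_n\|\le2C^{n+1}s_n$. The case $n=0$ shows that $b\ne0$.

If $z\in\partial\ZZ$ and $s_{n+2}<\eps\le s_{n+1}$, then \eqref{eq:cramer} with $s=s_n$ gives $\|bz_\eps\|=O(C^ns_n)$. Here $s_n<\eps^{1/4}$, and $C^n$ is at most a fixed power of $\log(1/\eps)$. This proves \eqref{eq:b}.

\emph{Step 3: uniform continuity on a corner.} For $\Lambda$-bounded $m$, formula \eqref{eq:comm} with $v=v_j$ reads
\[
\partial_jm=\eps^{-1}[m,a_\eps(v_j)]-\sum_ia_\eps(x_iv_j-\delta_{ij}f)\,\partial_im+O(\eps\Lambda^2).
\]
The families $a(v_j)$, $a(v_j)^*$ and $a(x_iv_j-\delta_{ij}f)$ all lie in $\partial\ZZ$. Using \eqref{eq:b} and taking $\eps=\Lambda^{-10/9}$, we obtain for large $\Lambda$
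\begin{equation}\label{eq:gain}
\|b(\partial_jm)b^*\|=O(\eps^{-4/5}+\eps^{1/5}\Lambda+\eps\Lambda^2)=O(\Lambda^{8/9}).
\end{equation}

Now let $m$ be any element of the unit ball of $M$. For $\phi\in C_c^\infty(\fs)$ and small $r>0$, put $T_r^\phi m=\int\phi(X)\alpha_{\exp rX}(m)\,dX$. Up to a factor depending only on $\phi$, this element is $r^{-1}$-bounded. Moreover
\[
\frac d{dr}T^\phi_rm=\sum_j\partial_jT_r^{x_j\phi}m.
\]
Take $\int\phi=1$, so that $T_r^\phi m\to m$ weak$^*$ as $r\to0$. Integrating \eqref{eq:gain} gives $\|b(T_r^\phi m-m)b^*\|=O(r^{1/9})$, uniformly in $m$. For fixed $r$, the map $T_r^\phi$ is given by a function in $L^1(S)$, so $\|T_r^\phi\circ\alpha_g-T_r^\phi\|\to0$ as $g\to e$. It follows that
\[
\lim_{g\to e}\ \sup_{\|m\|\le1}\|b(\alpha_g(m)-m)b^*\|=0.
\]

\emph{Step 4: innerness.} Let $p\ne0$ be the spectral projection of $b^*b$ for $[\|b\|^2/2,\infty)$. Since $p\in Mb$, there is an identity neighbourhood on which $\|p(\alpha_g(m)-m)p\|\le\|m\|/2$ for all $m$. For such $g$, every projection $0\ne q\le p$ satisfies $\|q\alpha_g(q)\|\ge1/2$. If $\theta$ is properly outer, however, every nonzero projection dominates nonzero projections $q$ with $\|q\theta(q)\|$ arbitrarily small \cite[Theorem~1.2.1]{Con75}. So $\alpha_g$ is inner on $Mc$, where $c$ is the central support of $p$. As $S$ is connected, this holds for all $g\in S$. The hypotheses pass to every direct summand of $M$, so by exhaustion every $\alpha_g$ is inner on $M$.

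A Borel choice of implementing unitaries gives a $2$-cocycle on $\widetilde S$ with values in the trivial module $U(Z(M))$. We have $H^2(\widetilde S,\T)=0$. By Moore's direct integral decomposition of cohomology \cite{Moo}, also $H^2(\widetilde S,U(Z(M)))=0$. We obtain a Borel, hence continuous, homomorphism $w$. It is unique because $\widetilde S$ is perfect.
\end{proof}

\section{Nuclearity}\label{sec:nuc}

\subsection{Algebraic groups}
By an \emph{algebraic group} we mean an open subgroup of the group of real points of a linear algebraic group over $\R$. A twist of a Lie group $G$ is \emph{flat} if $\Lie(\T)$ has an $\Ad(G_\sigma)$-invariant complement in $\Lie(G_\sigma)$. Such a complement is an ideal isomorphic to $\fg$. Flatness passes to closed subgroups, and every twist of a connected semisimple group is flat.

For an action of $G$ on a von Neumann algebra $M$, let $M_c$ be the $C^*$-algebra of elements with norm continuous orbit map. We say that $(M,G)$ has \emph{property}~(I) if every normal covariant representation whose integrated form factors through $M_c\rtimes_rG$ is injective. In particular, $M\vrt G$ is then injective.

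\begin{proposition}\label{prop:alg}
Let $\sigma$ be a flat twist of an algebraic group $G$. Let $u$ be a $\sigma$-representation on a separable Hilbert space $\HH$ which normalizes a von Neumann algebra $M\subseteq\B(\HH)$. If $(M,G)$ has property~\textup{(I)} and $P=(M\cup u(G_\sigma))''$ is a factor, then $P$ is injective.
\end{proposition}
\begin{proof}
We use induction on the dimension of $G$ and, for fixed dimension, on its number of components.

\emph{Step 1: the unipotent radical.} Take a Levi decomposition $G=U\rtimes L$, with $U$ the unipotent radical, and suppose that $U\neq\{e\}$. Since $U$ is simply connected, flatness provides a homomorphic lift $j:U\to G_\sigma$ which is equivariant for conjugation. Hence $u(L_\sigma)$ normalizes $M_1=(M\cup u(j(U)))''$, and together they generate $P$.

A normal covariant representation $(\rho,v)$ of $(M_1,L)$ gives the representation $(\rho|_M,\ nl\mapsto\rho(u_{j(n)})v_l)$ of $(M,G)$, which generates the same algebra. As $U$ is amenable, there is a canonical homomorphism
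\[
M_c\rtimes_rG=(M_c\rtimes U)\rtimes_rL\to(M_1)_c\rtimes_rL.
\]
So $(M_1,L)$ has property~(I), and $P$ is injective by induction.

\emph{Step 2: induced systems.} We may now assume that $\fg$ is reductive. Let $\fs$ be the sum of its noncompact simple ideals, and let $S$ be the corresponding connected subgroup. It is closed and normal, it has finite centre, and $G/S$ is amenable.

Write $Z(M)=L^\infty(\mathcal X)$. The action of $G$ on $\mathcal X$ is ergodic, since $P$ is a factor. The map $x\mapsto\Lie(S_x)$ into the Grassmannian of $\fs$ is Borel and equivariant. The $G$-orbits in the Grassmannian are locally closed, so this map takes its values almost everywhere in a single orbit $G/H$ \cite[Chapters~2 and~3]{Zim}. The stabilizer $H$ is algebraic, and $L^\infty(G/H)$ embeds normally and equivariantly into $Z(M)$.

Suppose that $H\ne G$. We apply the imprimitivity theorems of Mackey and Takesaki \cite[Section~10]{Tak}. They show that $u$ is induced from a $\sigma|_H$-representation $u_0$ which normalizes a von Neumann algebra $M_0$, and that
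\[
M=\{F\in L^\infty(G,M_0):F(gh)=\Ad u_0(h)^{-1}(F(g))\text{ for }h\in H\},
\]
with $G$ acting by left translation. Moreover $P'\cong(M_0\cup u_0(H_\sigma))'$.

A normal covariant representation $(\rho,v)$ of $(M_0,H)$ induces the normal covariant representation $(F\mapsto\rho\circ F,\Ind_H^Gv)$ of $(M,G)$, and the two have isomorphic commutants. Elements of $M_c$ are continuous functions, and evaluation at $e$ is an $H$-equivariant homomorphism $\mathrm{ev}:M_c\to(M_0)_c$. On $M_c$ our representation is the one induced from $(\rho\circ\mathrm{ev},v)$. It therefore factors through $M_c\rtimes_rG$ whenever $(\rho,v)$ factors through $(M_0)_c\rtimes_rH$. So $(M_0,H)$ has property~(I), and $P$ is injective by induction.

\emph{Step 3: the remaining case.} If $H=G$, then $\Lie(S_x)$ is almost everywhere a fixed ideal $\fs_1$. Write $\fs=\fs_1\oplus\fs_2$ as a sum of ideals, with corresponding subgroups $S_1$ and $S_2$. Then $S_1$ acts trivially on $Z(M)$, and $S_2$ acts with discrete stabilizers. Both $M\vrt S_i$ are injective by Lemma~\ref{lem:normal}. Flatness gives lifts $j_i:\widetilde S_i\to G_\sigma$ with commuting images.

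By Proposition~\ref{prop:discrete}, the algebra $P_2=(M\cup u(j_2(\widetilde S_2)))''$ is injective. By Proposition~\ref{prop:inner}, the action of $S_1$ is implemented by $w:\widetilde S_1\to U(M)$. By uniqueness, $S_2$ fixes each $w_g$. Thus $g\mapsto w_g^*u_{j_1(g)}$ is a unitary representation of the connected group $\widetilde S_1$ which commutes with $P_2$. It generates an injective algebra $P_1$.

The commuting algebras $P_1$ and $P_2$ are hyperfinite \cite{Con76}. So the algebra $(M\cup u(S_\sigma))''$ which they generate is injective. Finally, $P'$ is the fixed-point algebra of the amenable group $G/S$ in $(M\cup u(S_\sigma))'$, and hence it is injective.
\end{proof}

\begin{corollary}\label{cor:alg}
Flat twists of algebraic groups preserve nuclearity. In particular, so do all twists of connected semisimple Lie groups with trivial centre.
\end{corollary}
\begin{proof}
Let $B\rtimes_rG$ be nuclear, and suppose first that $B$ is separable. If $(\pi,u)$ is a factor representation of the twisted crossed product on a separable Hilbert space, then $(\pi(B)'',G)$ has property~(I). Hence $(\pi,u)$ is injective by Proposition~\ref{prop:alg}.

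For general $B$, recall that every separable subset of a nuclear $C^*$-algebra lies in a separable nuclear subalgebra. Inside $B\rtimes_rG$, form an increasing sequence which alternates between such subalgebras and crossed products of separable invariant subalgebras of $B$. This shows that every separable subset of $B$ lies in a separable invariant subalgebra $B_0$ with $B_0\rtimes_rG$ nuclear. The images of the algebras $(B_0\otimes\K_\sigma)\rtimes_\mx G$ form a directed family of nuclear subalgebras with dense union in $(B\otimes\K_\sigma)\rtimes_\mx G$.
\end{proof}

\subsection{Amenable extensions}
The most general form of our positive result applies to locally compact groups.

\begin{proposition}\label{prop:ext}
Let $G$ be locally compact, with closed subgroups $R\trianglelefteq G_1\trianglelefteq G$ such that $R$ and $G/G_1$ are amenable. Suppose that $G_1/R\cong S\times\Gamma$, where $S$ is a connected semisimple Lie group with trivial centre and $\Gamma$ is discrete. If $\sigma$ is a twist of $G$ and $\sigma|_{G_1}$ is inflated from $G_1/R$, then $\sigma$ preserves nuclearity.
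\end{proposition}
\begin{proof}
By Lemma~\ref{lem:normal} we may assume that $G=G_1$. Put $\bar G=G/R$. For an action $G\car B$, let $D=(B\otimes C_0(\bar G))\rtimes G$, with $\bar G$ acting by right translation. Here the full and reduced crossed products agree, since $R$ is amenable. For any twist $\tau$ of $\bar G$, the $(G\times\bar G)$-algebra $B\otimes C_0(\bar G)\otimes\K_\tau$ is induced from the action of $\{(g,gR):g\in G\}\cong G$ on $B\otimes\K_\tau$. Therefore
\[
(D\otimes\K_\tau)\rtimes_\nu\bar G\sim_M(B\otimes\K_\tau)\rtimes_\nu G\qquad(\nu\in\{\mx,r\}).
\]
So we may assume that $G=S\times\Gamma$.

As $S$ is perfect, $S_\sigma$ and $\Gamma_\sigma$ commute. Thus $\sigma$ is the product of a twist $\sigma_1$ of $S$ and a twist $\sigma_2$ of $\Gamma$. By \cite[Section~4]{AD87}, a reduced crossed product by $\Gamma$ is nuclear if and only if the coefficient algebra is nuclear and the action is amenable. In that case it equals the full crossed product.

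Let $B\rtimes_rG$ be nuclear. Then $B\rtimes_r\Gamma$ is nuclear by Lemma~\ref{lem:normal}, so it equals $B\rtimes_\mx\Gamma$. Apply Corollary~\ref{cor:alg} to the action of $S$ on this algebra. It shows that $C\rtimes_\mx\Gamma$ is nuclear, where $C=(B\otimes\K_{\sigma_1})\rtimes_\mx S$. So $C$ is nuclear and $\Gamma$ acts amenably on it. The same then holds for $C\otimes\K_{\sigma_2}$, and $(C\otimes\K_{\sigma_2})\rtimes_\mx\Gamma$ is nuclear, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compl}]
Let $R$ be the amenable radical of $G^0$. By the structure theory of connected groups, $S=G^0/R$ is a semisimple Lie group with trivial centre. If $G/G^0$ is amenable, take $G_1=G^0$. If $G$ is a Lie group, let $G_1$ be the kernel of the homomorphism from $G$ to the finite group $\operatorname{Out}(S)$. Then $G_1/R$ is the direct product of $S$ and its centralizer, which is discrete. In both cases Proposition~\ref{prop:ext} applies to the trivial twist.
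\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\fs$ and $\fr$ be as in the introduction. Let $\fn$ be the Lie algebra generated by $[\fs,\fr]$, which lies in the nilradical. Now $\fg$ is the sum of $\fs$, $[\fs,\fr]$ and the centralizer of $\fs$. Hence $\fn$ is an ideal, and $\fs+\fn$ is the ideal generated by $\fs$. By the conjugacy of Levi subalgebras, both are invariant under all automorphisms of $\fg$. The closures of the corresponding analytic subgroups are thus normal subgroups $N=N(G)$ and $G_1$ of $G$. The Lie algebra of $G^0/G_1$ has compact Levi factor, so $G/G_1$ is amenable.

Let $\widetilde S\to G$ be the homomorphism from the simply connected group which integrates $\fs\subseteq\fg$. By hypothesis $N$ has $\sigma$-characters. Since $N_\sigma$ is connected, we may identify them with their differentials. These form a coset of a closed subgroup of $\Lie(N_\sigma)^*$. A connected component of this coset is an affine subspace invariant under $\widetilde S$. By complete reducibility it contains a fixed point $\chi$. As $N$ and the image of $\widetilde S$ generate a dense subgroup of $G_1$, the character $\chi$ is $G_1$-invariant. So $\sigma|_{G_1}$ is inflated from a twist $\tau$ of $G_2=G_1/N$.

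The image of $\widetilde S$ is dense in $G_2$. Its image in $\mathrm{GL}(\Lie(G_2))$ is closed, being a connected semisimple linear group. Hence $\widetilde S$ maps onto $G_2/Z$, where $Z$ is the centre of $G_2$. The centre of $\widetilde S$ maps into $Z$, so $G_2/Z$ is semisimple with trivial centre.

Taking commutators with an element of $Z_\tau$ defines a continuous character of $G_2$. It is trivial because $\widetilde S$ is perfect. Thus $Z_\tau$ is central, and the identity character of $\T$ extends to a $G_2$-invariant character of $Z_\tau$. So $\tau$ is inflated from $G_2/Z$.

The preimage $R\subseteq G_1$ of $Z$ is solvable. By Proposition~\ref{prop:ext}, both $\sigma$ and $\bar\sigma$ preserve nuclearity, and Lemma~\ref{lem:transl} finishes the proof.
\end{proof}

\section{Twists which destroy nuclearity}\label{sec:ex}

\subsection{Amenable affine actions}
Let $V_n$ be the $\SL_2(\R)$-module of real binary forms of degree $n$.

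\begin{lemma}\label{lem:affine}
For every $n\ge1$ there is an amenable action of $\FF$ on $V_n$ by affine maps, whose generators have linear parts $h_1,h_2\in\SL_2(\R)$ that freely generate a discrete subgroup of $\PSL_2(\R)$.
\end{lemma}
\begin{proof}
For $n=2$, Margulis \cite{Mar} constructed such an action which is proper, hence amenable. So let $n\ne2$ and $V=V_n$.

Choose hyperbolic $h_1,h_2$ with positive eigenvalues and four distinct fixed points on the projective line. Let $g_i$ be the affine map with linear part $h_i$ and fixed point $p_i$, to be chosen below. Identify $V$ with $V\times\{1\}$, so that $g_i$ becomes a linear map of $V\oplus\R$. For $s\in\{g_1^{\pm1},g_2^{\pm1}\}$ write $V\oplus\R=E_s\oplus U_s$, where $E_s$ is the sum of the eigenspaces with eigenvalue at most $1$ and $U_s$ is the sum of the others.

Label the four fixed points $x_s$ so that $E_s^0:=E_s\cap(V\oplus0)$ consists of the forms vanishing to order at least $n/2$ at $x_s$. Then $U_s$ consists of the forms vanishing to order greater than $n/2$ at $x_{s^{-1}}$. Counting zeros gives
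\begin{equation}\label{eq:transv}
U_s\cap E_t=0\quad\text{if }t\ne s^{-1}.
\end{equation}

We claim that for suitable $p_1,p_2$, any three of the four spaces $E_s$ have intersection $0$. Such a triple has the form $E_{g_i}$, $E_{g_i^{-1}}$, $E_t$, where $t=g_j^{\pm1}$ and $j\ne i$. A vector in the intersection with last coordinate $0$ is a form with at least $3n/2$ zeros, so it vanishes. A vector with last coordinate $1$ exists only if $p_i-p_j\in V^{h_i}+E_t^0$. This subspace has dimension $(n+1)/2$ for odd $n$, and at most $n/2+2$ for even $n$. It is proper because $n\ne2$. So it suffices to choose $p_1-p_2$ outside four proper subspaces.

Fix a norm on $V\oplus\R$. There is $C_0$ with $\dist(s^kw,U_s)\le C_0\|w\|$ for all $k\ge1$. By the claim, \eqref{eq:transv} and compactness, there are $c>0$ and $C>1$ such that the inequality
\begin{equation}\label{eq:far}
\dist(w,E_t)\ge c\|w\|
\end{equation}
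holds in the following cases: for at least two $t$, whatever $w$ is; and for all $t\ne s^{-1}$, if $\dist(w,U_s)\le(C_0/C)\|w\|$. Choose $k$ so large that \eqref{eq:far} implies $\|t^kw\|\ge C\|w\|$, and that $h_1^k,h_2^k$ generate a Schottky group. Let $\FF$ act through $g_1^k$ and $g_2^k$.

For $v\in V$, consider the function $\ell(\gamma)=\|\gamma^{-1}(v,1)\|$ on the Cayley tree of $\FF$. Orient an edge from $\gamma$ to $\gamma'$ if $\ell(\gamma')\ge C\ell(\gamma)$, and leave the other edges unoriented. By our choices, every vertex has at least two outgoing edges. Moreover, if one edge at a vertex is incoming, then the other three are outgoing. So all edges beyond an oriented edge point away from it.

The unoriented edges therefore form a connected subgraph of valence at most two. If there are any, they form a segment, a ray or a line, and we assign to $v$ its two endpoints in $\FF\cup\partial\FF$. If there are none, all edges point away from a unique vertex or a unique end, which we assign to $v$. This defines an equivariant Borel map from $V$ to the subsets of $\FF\cup\partial\FF$ with one or two elements.

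The action on $\FF\cup\partial\FF$ is amenable, so there are asymptotically equivariant Borel maps from this space to $\operatorname{Prob}(\FF)$. Averaging over the assigned subsets gives such maps on $V$. For discrete groups this implies topological amenability \cite[Theorem~3.3.7]{ADR}.
\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Here $\fn=[\fs,\fr]$ is abelian and has no nonzero $\fs$-invariant vector. The formula $\Ad(\exp v)Y=Y+[v,Y]$, for $v\in\fn$ and $Y\in\fs$, shows that $\exp:\fn\to G$ is injective and proper. So we may identify $N=N(G)$ with the vector group $\fn$. Commutators in $N_\sigma$ are given by $e^{i\omega(v,w)}$ for an $\fs$-invariant alternating form $\omega$. Since $\sigma|_N$ is nontrivial, $\omega\ne0$.

The Lie algebra $\fs$ is spanned by copies of $\mathfrak{sl}_2(\R)$, so one such copy $\mathfrak l$ acts nontrivially on $\fn/\ker\omega$. Choose a nontrivial irreducible $\mathfrak l$-submodule $W\subseteq\fn$ with $W\cap\ker\omega=0$. Then $W^*\cong V_n$ for some $n\ge1$. Fix an affine action of $\FF$ on $W^*$ as in Lemma~\ref{lem:affine}. Lift $h_1,h_2$ to the universal cover of $\SL_2(\R)$, and let $l_1,l_2$ be their images in $G$.

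For any $v_1,v_2\in N$, the elements $v_1l_1$ and $v_2l_2$ normalize $W$. Their images in $\mathrm{GL}(\fg/\fr)$, where $N$ acts trivially, freely generate a discrete group. Together with $W$ they therefore generate a closed subgroup $H\cong W\rtimes\FF$ of $G$. We shall choose $v_1,v_2$ and a twist $\tau$ of $H$ such that, for $\nu\in\{\mx,r\}$:
\begin{itemize}
\item[(a)] $C_\nu^*(H,\tau)\cong C_0(W^*)\rtimes_\nu\FF$ for the given affine action;
\item[(b)] $C^*_\nu(H,\tau\cdot\sigma|_H)$ has a quotient which is Morita equivalent to $C^*_\nu(\FF)$.
\end{itemize}
As $W$ is irreducible, $\omega|_W$ is either zero or nondegenerate.

Suppose that $\omega|_W=0$. Then $W_\sigma$ is abelian, and the $\bar\sigma$-characters of $W$ form an affine space $\mathbb A$ over $W^*$. Conjugation by $v\in N$ translates $\mathbb A$ by $\pm\omega(v,\cdot)|_W$. Every translation arises in this way, since $W\cap\ker\omega=0$. After fixing an origin in $\mathbb A$, we can thus choose $v_1,v_2$ so that $\FF$ acts on $\mathbb A$ by the given affine action. Take $\tau=\bar\sigma|_H$. Since $\FF$ is free, $H_\tau=W_\tau\rtimes\FF$, and the Fourier transform gives (a). The twist in (b) is trivial, and $C^*_\nu(H)$ maps onto $C^*_\nu(\FF)$ because $W$ is amenable.

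Suppose that $\omega|_W$ is nondegenerate, and take $v_1=v_2=0$. Identify $W\times\T$ with the group of functions $\xi\mapsto ze^{i\xi(w)}$ on $W^*$. The affine action of $\FF$ preserves this group and defines a twist $H_\tau=(W\times\T)\rtimes\FF$, which satisfies (a). The restriction of $\tau\cdot\sigma|_H$ to $W$ has commutator form $\omega|_W$. By the Stone--von Neumann theorem, its twisted group algebra is the algebra $\K$ of compact operators. Every action of $\FF$ on $\K$ is implemented by a unitary representation, so
\[
C^*_\nu(H,\tau\cdot\sigma|_H)\cong\K\rtimes_\nu\FF\cong\K\otimes C^*_\nu(\FF).
\]
This proves (b).

In both cases put $C=\Ind_H^G\K_\tau$. By Green's theorem, $C\rtimes_\nu G\sim_MC^*_\nu(H,\tau)$, compatibly with the quotient maps from full to reduced algebras. By (a) and amenability,
\[
A:=C\rtimes_\mx G=C\rtimes_rG
\]
is nuclear, and its dual coaction $\delta$ is both maximal and normal. By Imai--Takai duality, $A\rtimes_\delta\widehat G$ is equivariantly Morita equivalent to $C$. Since $C\otimes\K_\sigma\cong\Ind_H^G(\K_\tau\otimes\K_\sigma)$, we get from \eqref{eq:BE} that
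\[
A^\sigma_\nu\sim_MC^*_\nu(H,\tau\cdot\sigma|_H)\qquad(\nu\in\{\mx,r\}).
\]
Now $C_r^*(\FF)$ is not nuclear, $C^*(\FF)$ is not exact, and both properties pass to quotients. By (b), $A^\sigma_\mx$ is not exact and $A_r^\sigma$ is not nuclear. As every $A^\sigma_\mu$ maps onto $A^\sigma_r$, none of them is nuclear.
\end{proof}

\begin{example}
Let $G=\R^2\rtimes\SL_2(\R)$, a group considered in \cite[Section~7]{BE}, with the cocycles
\[
\omega_\theta\big((x,g),(y,h)\big)=e^{i\theta\det(x,gy)},\qquad\theta\in\R.
\]
For $\theta\ne0$ we are in the second case of the proof, with $W=\R^2$, and the coaction does not depend on $\theta$. So there is one coaction of $G$ on a separable nuclear algebra $A$ such that
\[
A_r^{\omega_\theta}\sim_MC^*_r(\FF)\quad\text{and}\quad A_\mx^{\omega_\theta}\sim_MC^*(\FF)\qquad\text{for all }\theta\ne0.
\]
Thus arbitrarily small deformations can destroy nuclearity.
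\end{example}

\begin{remark}\label{rem:open}
Two questions are not settled here. First, if $N(G)$ is not abelian, Theorem~\ref{thm:main} gives a sufficient condition, and we do not claim that it is necessary.

Second, Buss and Echterhoff single out a special case of their question: does nuclearity of $C^*_r(G)$ imply that of every $C^*_r(G,\sigma)$? The reverse implication fails for a given twist, as the group $H$ in the first case of the above proof shows. For Lie groups the answer to their special question is positive. Indeed, with the notation of the proof of Theorem~\ref{thm:compl}, nuclearity passes from $C_r^*(G)$ to $C^*_r(G_1)$, to its quotient $C_r^*(S\times\Gamma)$, and to $C_r^*(\Gamma)$. So $G/G^0$ is amenable, and $C^*(G_\sigma)$ is nuclear by Connes' theorem and Lemma~\ref{lem:normal}(2). We do not know the answer for totally disconnected groups.
\end{remark}

\end{document}
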